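\documentclass{article}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\begin{document}

\title{Determination of $|V_{td}/V_{ts}|$\\ without a Model of the Long Distance Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the ratio of the forward--backward rate differences in
$B\to X_d\,l^+l^-$ and $B\to X_s\,l^+l^-$ determines $|V_{td}/V_{ts}|$ with an
error that is bounded by the data. In the U-spin limit, and for arbitrary long
distance amplitudes, we derive the necessary and sufficient condition for a CKM
matrix to fit the two angular distributions. It limits $|V_{td}/V_{ts}|$ from
both sides, holds also in the resonance regions, and becomes an equality at
$\phi_2\simeq89^\circ$.
\end{abstract}

\section{A method to bound $|V_{td}/V_{ts}|$ from both sides}

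The ratio $|V_{td}/V_{ts}|$ fixes one side of the unitarity triangle. Its most
precise value comes from $B_d$ and $B_s$ mixing, and a second value from rare
decays tests the Standard Model. Kim, Morozumi and Sanda~\cite{kms} proposed to
compare the spectra of $B\to X_d\,l^+l^-$ and $B\to X_s\,l^+l^-$ in the dilepton
mass squared $s$. The ratio of these spectra gives
\begin{equation}
x\equiv|V_{td}/V_{ts}|^2
\end{equation}
only where the long distance (LD) amplitudes of the charm and up quarks are
small or known. Ali and Hiller~\cite{ah} estimated the correction in four
models. Huber et al.~\cite{huber19} refined the LD terms with dispersion
relations and the heavy quark expansion. The recent LHCb value
$|V_{td}/V_{ts}|=0.241^{+0.030}_{-0.027}$, from exclusive modes, also takes
these terms from theory~\cite{lhcb}. The closest result that needs no such input
is the bound of Fleischer and Recksiegel~\cite{fr} on $b\to d$ rates. It limits
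$x$ from above only, and we shall see that rates cannot do much better.

Here we obtain limits on both sides from the distribution in $z$, the cosine of
the lepton angle in the dilepton rest frame~\cite{llst},
\begin{equation}
\frac{d^2\Gamma}{ds\,dz}=\frac38\left[(1+z^2)H_T+2zH_A+2(1-z^2)H_L\right].
\label{dist}
\end{equation}
The LD amplitudes reach the leptons through a photon, so they couple to the
vector current only. The forward--backward term $H_A$ is a vector--axial
interference and is therefore linear in them. After the CP average, this linear
term depends on the quark $q=d,s$ only through the real part of
\begin{equation}
\epsilon_q=\frac{V_{uq}^*V_{ub}}{V_{tq}^*V_{tb}}\equiv r_q+iy_q .
\end{equation}
The difference $r_d-r_s$ is small because $\phi_2$ is close to $90^\circ$. Its
coefficient is an unknown hadronic quantity. However, the square of the same LD
amplitude appears in $H_T$, and so the data limit its size.

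Let $F_q$ and $T_q$ be the CP averages of $H_A$ and $H_T$ in
$B^\pm\to X_q\,l^+l^-$, integrated over any range of $s$. We define
\begin{equation}
R_A=\frac{F_d}{F_s},\qquad R_T=\frac{T_d}{T_s},\qquad
\tan\chi=\frac{r_d-r_s}{\sqrt{y_d^2-y_s^2}} ,
\label{defs}
\end{equation}
with $|\chi|<90^\circ$. Numerically $\chi\simeq\phi_2-88.8^\circ$. In the U-spin
limit $m_d=m_s$, and for $R_T\ge R_A>0$, our result has the expansion
\begin{equation}
\left|\frac{|V_{td}/V_{ts}|}{\sqrt{R_A}}-1\right|\le
\frac{|\chi|}{\cA}\sqrt{\frac{R_T}{R_A}-1}+O(\chi^2),
\label{summary}
\end{equation}
where one may take $\cA=|F_s|/T_s$. No LD quantity appears in it. The exact
condition, which is optimal, is Eq.~(\ref{main}), and an explicit interval for
$x$ is Eq.~(\ref{interval}).

Several ingredients are known. The forward--backward asymmetry is linear in
$C_9^{\rm eff}$~\cite{amm}, and it has been studied in $B\to X_d\,l^+l^-$ with
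models of the resonances~\cite{handoko}. The smallness of $r_d$ was used in
Ref.~\cite{bb} to reduce hadronic errors. Hurth and Mannel~\cite{hm} suggested
comparing the asymmetries of U-spin partners as a check of the symmetry. To our
knowledge, the two-sided limit and its optimality are new. We derive them in
the next section and then give their numerical size.

\section{The angular distributions and the limits on the ratio}

\subsection*{Amplitudes}

We use the dimension-six weak Hamiltonian, to all orders in QCD and to lowest
order in QED, with massless leptons. Unitarity eliminates $V_{cq}^*V_{cb}$, and
the amplitude of $B^-\to X_q\,l^+l^-$ is
\begin{equation}
{\cal M}=V_{tq}^*V_{tb}\left[(V^\mu+\epsilon_qU^\mu)\,\bar l\gamma_\mu l
+A^\mu\,\bar l\gamma_\mu\gamma_5l\right].
\label{amp}
\end{equation}
Here $A^\mu$ comes from $O_{10}$, and $U^\mu$ is the up quark minus the charm
quark contribution of the current--current operators. It includes the
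$\rho$, $\omega$ and $\psi$ resonances and weak annihilation. All other terms
are in $V^\mu$. We treat the three as arbitrary functions of the final state.

The $B^-$ meson and the electromagnetic current are U-spin singlets, and the
exchange $d\leftrightarrow s$ maps the states $X_d$ onto the states $X_s$. Hence
$V^\mu$, $U^\mu$ and $A^\mu$ do not depend on $q$ in the U-spin limit~\cite{hm}.
For $B^+$ we define $z$ with the lepton of the opposite charge. Its rates then
follow from $\epsilon_q\to\epsilon_q^*$.

Project the hadronic amplitudes on the helicities $h=0,\pm1$ of the dilepton.
Leptons of chirality $\kappa=\pm1$ couple to $V_h+\epsilon_qU_h+\kappa A_h$.
Different $h$ do not interfere once the lepton azimuth is integrated. The angular
factor is proportional to $(1+h\kappa z)^2$ for $h=\pm1$, with a suitable
orientation of the axis, and to $1-z^2$ for $h=0$. Comparison with
Eq.~(\ref{dist}) gives
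\begin{equation}
\int ds\,(H_T\pm H_A)=x_q\,\|t\pm a+\epsilon_qu\|^2,\qquad x_d=x,\quad x_s=1 .
\label{norms}
\end{equation}
The vectors $t$, $u$ and $a$ have the components $V_h$, $U_h$ and $hA_h$. The
inner product sums over $h=\pm1$, the hadronic states and the range of $s$. It
includes the phase space and $|V_{ts}^*V_{tb}|^2$. Similarly
$\int ds\,H_L=x_q\|w_0+\epsilon_qu_0\|^2$, with $w_0=(V_0,A_0)$ and
$u_0=(U_0,0)$.

The same vector $u$ occurs for both signs in Eq.~(\ref{norms}). Taking the
difference and the CP average, we find $F_q=2x_q\re\ip{a}{t+r_qu}$, so that
\begin{equation}
R_A=x\,\frac{1+r_d\,\zeta}{1+r_s\,\zeta},\qquad
\zeta=\frac{\re\ip{a}{u}}{\re\ip{a}{t}} .
\label{ratio}
\end{equation}
The term $|\epsilon_d|^2\|u\|^2$, which is present in the ratio of the spectra,
has dropped out. It remains to deal with the unknown $\zeta$.

\subsection*{The allowed CKM matrices}

Multiplying $\sum_{q=d,s,b}V_{uq}^*V_{tq}=0$ by $V_{ub}V_{tb}^*$ gives
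\begin{equation}
\epsilon_s=-x\,\epsilon_d-|V_{ub}/V_{ts}|^2,\qquad y_s=-x\,y_d .
\label{unit}
\end{equation}
We assume $0<x<1$ and $y_d\ne0$, and define
\begin{equation}
K=(r_d-r_s)^2+y_d^2-y_s^2,\qquad
\theta=\frac{y_s^2}{K}=\frac{x^2\cos^2\chi}{1-x^2},\qquad
\Omega=1+4\theta\sin^2\chi .
\end{equation}
Then $r_d-r_s=\sqrt K\sin\chi$.

Consider any rate of the form $x_q\|w+\epsilon_qu\|^2$. Write its CP averages as
$xp$ for $q=d$ and $n$ for $q=s$. Let $D$ be half the difference between the
$B^-$ and $B^+$ rates for $q=d$. By Eq.~(\ref{unit}) the corresponding quantity
for $q=s$ is $-D$, which is the known U-spin relation~\cite{gronau,hm}. We form
\begin{equation}
S=n\,(p-n\cos^2\chi)-\theta\,(p-n)^2-\frac{\Omega D^2}{4\theta}.
\label{S}
\end{equation}
Let $S_\pm$ and $S_L$ be its values for $H_T\pm H_A$ and $H_L$. They contain
only measured rates and CKM parameters.

\medskip\noindent
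{\bf Theorem.} {\it Suppose that the measured $H_T\pm H_A$ and $H_L$ are
non-negative and obey the U-spin relation for $D$. For a given CKM matrix, there
are amplitudes that reproduce all of them, for $B^\pm$ and $q=d,s$, if and only
if $S_+,S_-,S_L\ge0$ and}
\begin{equation}
\left|\frac{F_d}{x}-F_s\cos2\chi\right|\le|\sin\chi|
\left(\sqrt{S_+}+\sqrt{S_-}\right).
\label{main}
\end{equation}

\noindent{\it Proof.} Consider first a single rate. Put $g=w+r_su$ and
$\hat u=\sqrt K\,u$, and write $\nu=\|\hat u\|^2$ and $\ip{g}{\hat u}=X+ic$.
Expanding $\|g+(\epsilon_q-r_s)u\|^2$ gives
\begin{equation}
n=\|g\|^2+\theta\nu,\qquad p-n=\nu+2X\sin\chi,\qquad D=\frac{2y_s}{\sqrt K}\,c .
\label{obs}
\end{equation}
In particular $D^2=4\theta c^2$. Define
\begin{equation}
W=\nu(n-\theta\nu)-X^2-c^2,\qquad Z=X+(n-2\theta\nu)\sin\chi .
\label{WZ}
\end{equation}
The quantity $W$ is the Gram determinant of $g$ and $\hat u$, so $W\ge0$. The
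last two relations in Eq.~(\ref{obs}) imply
\begin{align}
p-n\cos2\chi&=\Omega\nu+2Z\sin\chi ,\label{id1}\\
S&=Z^2+\Omega W .\label{id2}
\end{align}
Equation~(\ref{id1}) is the second relation in Eq.~(\ref{obs}), rewritten with
$Z$. To check Eq.~(\ref{id2}), add $\Omega c^2$ to both sides. Each then equals
\[
n\nu+2nX\sin\chi+n^2\sin^2\chi-\theta\,(\nu+2X\sin\chi)^2 .
\]

For necessity, Eq.~(\ref{id2}) shows that $S\ge0$ and $|Z|\le\sqrt S$ for each
rate. The two rates with $w=t\pm a$ have the same $\nu$. Half the difference of
Eq.~(\ref{id1}) for these two rates is
\begin{equation}
\frac{F_d}{x}-F_s\cos2\chi=(Z_+-Z_-)\sin\chi ,
\label{exact}
\end{equation}
and Eq.~(\ref{main}) follows.

For sufficiency, Eq.~(\ref{main}) allows us to choose real numbers $Z_\pm$ with
$|Z_\pm|\le\sqrt{S_\pm}$ that satisfy Eq.~(\ref{exact}). Then Eq.~(\ref{id1})
defines the same $\nu$ for both signs. Define $X_\pm$ and $W_\pm$ by
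Eq.~(\ref{WZ}), with $c_\pm$ fixed by $D_\pm$. The last two relations in
Eq.~(\ref{obs}) now hold, and so Eq.~(\ref{id2}) gives $W_\pm\ge0$. Since
$n_\pm\ge0$, this excludes $\nu<0$. If $\nu>0$, take orthonormal vectors
$e_0,e_+,e_-$ and set
\[
\hat u=\sqrt\nu\,e_0,\qquad
g_\pm=\frac{(X_\pm-ic_\pm)\,e_0+\sqrt{W_\pm}\,e_\pm}{\sqrt\nu}.
\]
If $\nu=0$, then $X_\pm=c_\pm=0$, and we set $\hat u=0$ and
$g_\pm=\sqrt{n_\pm}\,e_\pm$. In both cases all of Eq.~(\ref{obs}) holds. The
required amplitudes are
\[
u=\hat u/\sqrt K,\qquad a=(g_+-g_-)/2,\qquad t=(g_++g_-)/2-r_su .
\]
The longitudinal amplitudes are independent of these. They are constructed in
the same way, with $Z=0$ and $A_0=0$. This completes the proof.

\medskip
Thus Eq.~(\ref{main}) cannot be improved without further information on the
amplitudes. With several bins in $s$, the conditions are imposed in each bin.
For $\chi=0$ and $F_s\neq0$ we have $x=R_A$ exactly.

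The proof also shows what the spectrum alone can do. It is a single rate, so its
only condition is $S\ge0$. Let $R\le1$ be the ratio of the CP-averaged spectra,
so that $p=Rn/x$. Then $S\ge0$ requires $x\cos^2\chi\le R$, which is a bound of
the type found in Ref.~\cite{fr}. If $D=0$ and $0<x\le R$, then
\begin{equation}
S\ge n\,(p-n)\left[1-\frac{x(R-x)}{1-x^2}\right]\ge0 .
\end{equation}
Every such $x$ is therefore allowed. A direct CP asymmetry $a_{CP}$ in the
$b\to d$ rate adds only the weak limit $x\cos^2\chi\ge Ra_{CP}^2/4$, up to small
corrections. A useful lower limit needs $H_A$.

\subsection*{An explicit interval}

We next derive a slightly weaker condition that can be solved for $x$. It can
also use short distance information. The norm $\|a\|^2$ is the part of $T_s$
proportional to $|C_{10}|^2$, and it involves only local currents. Let
$\Gamma_{10}$ be any upper limit on it. The choice $\Gamma_{10}=T_s$ is always
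allowed and needs no calculation. For $F_s\ne0$ and $R_A>0$, define
\begin{equation}
\cA=\frac{|F_s|}{\sqrt{\Gamma_{10}T_s}},\qquad
\tau=\frac{R_T}{R_A},\qquad e=\frac{|\sin\chi|}{\cA}.
\end{equation}

Put $t'=t+r_su$. The sum and difference of Eq.~(\ref{obs}) for $g=t'\pm a$ are
\begin{align*}
T_s&=\|t'\|^2+\|a\|^2+\theta\nu, & T_d/x&=T_s+\nu+2\sin\chi\,\re\ip{t'}{\hat u},\\
F_s&=2\re\ip{a}{t'}, & F_d/x&=F_s+2\sin\chi\,\re\ip{a}{\hat u}.
\end{align*}
In particular $\cA\le2$. In terms of $b=\hat u+t'\sin\chi$, these relations give
\begin{align}
F_d/x-F_s\cos^2\chi&=2\sin\chi\,\re\ip{a}{b},\\
T_d/x-T_s\cos^2\chi&=\|b\|^2+(\|a\|^2+\theta\nu)\sin^2\chi\ \ge\ \|b\|^2 .
\label{bnorm}
\end{align}
With $v=R_A/x$, the Cauchy--Schwarz inequality becomes
\begin{equation}
(v-\cos^2\chi)^2\le4e^2(\tau v-\cos^2\chi).
\label{quad}
\end{equation}
The two roots are real whenever a solution exists. Their sum and product are
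positive, so both roots are positive. Hence
\begin{equation}
\begin{gathered}
\frac{R_A}{v_+}\le\left|\frac{V_{td}}{V_{ts}}\right|^2\le\frac{R_A}{v_-},\\
v_\pm=\cos^2\chi+2e^2\tau\pm2e\sqrt{(\tau-1)\cos^2\chi+e^2\tau^2}\,.
\end{gathered}
\label{interval}
\end{equation}
Expanding in $\chi$ gives Eq.~(\ref{summary}). For $\tau=1$ the interval is
$\cos^2\chi\le v\le\cos^2\chi+4e^2$, and its width is of second order in $\chi$.

An upper limit on $|\chi|$ is enough to apply this result. With
$\sigma=\sin^2\chi$, Eq.~(\ref{quad}) reads
\[
(v-1)^2\le\sigma(b_1+b_2\sigma),\qquad
b_1=\frac{4(\tau v-1)}{\cA^2}-2(v-1),\qquad b_2=\frac{4}{\cA^2}-1\ge0 .
\]
If this holds at some $\sigma>0$, then $b_1+b_2\sigma\ge0$, and it holds for all
larger $\sigma$. At $\sigma=0$ we have $v=1$, and Eq.~(\ref{bnorm}) gives
$b_1\ge0$, with the same conclusion. The interval for the largest allowed
$|\chi|$ therefore contains all the others.

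\subsection*{Corrections}

U-spin breaking can be isolated exactly. Take the true $b\to d$ hadronic
amplitudes, and evaluate the CP-averaged $H_T$ and $H_A$ with the CKM factors of
$b\to s$. Call the results $\xi_TT_s$ and $\xi_AF_s$. Equations~(\ref{main}) and
(\ref{interval}) remain valid with these in place of $T_s$ and $F_s$, and with
$\Gamma_{10}$ referring to the same amplitudes. The vector $u$ enters
$\xi_{T,A}$ only through $r_s\simeq-0.009$ and
$|\epsilon_s|^2\simeq4\times10^{-4}$. Thus the symmetry is needed mainly for $t$
and $a$. In the parton model $\xi_{T,A}-1=O(m_s^2/m_b^2)$, as the mass dependence
in Ref.~\cite{handoko} shows. We do not bound the non-perturbative part. A
relative error $\delta$ in $\xi_A$ shifts the central value of
$|V_{td}/V_{ts}|$ by $\delta/2$.

The proof of necessity uses only two non-negative rates in which $u$ has the
same norm. Event counts in two regions related by exchanging the $l^+$ and $l^-$
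momenta have this property, by charge conjugation on the lepton line. This
remains true for massive leptons and with radiation from the leptons. Such
counts may therefore replace $H_T\pm H_A$ in Eq.~(\ref{main}), at the cost of a
smaller asymmetry. We neglect the $O(\alpha)$ interference between lepton and
hadron radiation, and terms of relative order $m_c^2/M_W^2$.

\section{Numerical Results and Summary}

We take $\bar\rho=0.159$, $\bar\eta=0.352$, $x=0.0436$ and
$|V_{ub}/V_{ts}|=0.091$, as in the global fit~\cite{pdg}. With
$\epsilon_d=(\bar\rho-i\bar\eta)/(1-\bar\rho+i\bar\eta)$ and Eq.~(\ref{unit}),
\begin{equation}
\epsilon_d\simeq0.012-0.423\,i,\qquad \epsilon_s\simeq-0.009+0.018\,i,\qquad
\sin\chi\simeq0.049 .
\end{equation}
Since $r_d/|y_d|=-\cot\phi_2$, nearby CKM matrices have
$\chi\simeq\phi_2-88.8^\circ$. The limits $|\sin\chi|\le0.05$ and $0.10$
correspond to about $86^\circ$--$92^\circ$ and $83^\circ$--$94.5^\circ$ for
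$\phi_2$. This angle can be measured without using $x$. As a constraint in the
$(\bar\rho,\bar\eta)$ plane, Eq.~(\ref{main}) needs no input on $\phi_2$.

The size of $\cA$ can be seen in the parton model with $m_q=0$. There, in a
narrow bin, with $\Gamma_{10}=\|a\|^2$ and $\epsilon_s$ neglected,
\begin{equation}
\cA=\frac{2\,|\re k|}{\sqrt{1+|k|^2}},\qquad
k=\frac{C_9^{\rm eff}+2C_7^{\rm eff}m_b^2/s}{C_{10}} .
\end{equation}
This is about $1.4$ near $s=1.7$~GeV$^2$, where $|k|\simeq1$. It approaches $2$
at smaller $s$ and on the flanks of a resonance, where $k$ is large and nearly
real. It vanishes at a zero of the asymmetry, where no lower limit on $x$
results. For the wide bin $1<s<3.5$~GeV$^2$, the muon predictions of
Ref.~\cite{huber20} are $H_T=2.08\times10^{-7}$ and $H_A=-1.03\times10^{-7}$, in
units of the total width. They suggest $\cA\simeq0.5$ even for
$\Gamma_{10}=T_s$.

Table~1 evaluates Eq.~(\ref{interval}) for assumed values of the observables.
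The column $\tau=1.2$ describes the neighbourhood of the $J/\psi$. If the charm
amplitude dominates both $T_q$ and $F_q$, then $t\simeq u$ and $\zeta\simeq1$.
In that case
\begin{equation}
R_T\to|V_{cd}/V_{cs}|^2\simeq1.22\,x,\qquad
R_A\to x\,\frac{1+r_d}{1+r_s}\simeq1.02\,x .
\end{equation}
The first limit is the one found for the spectra in Ref.~\cite{kms}. The second
shows that $R_A$ changes about ten times less.

\begin{table}[htb]
\centering\small
\begin{tabular}{cc|cccc}
\hline
$|\sin\chi|\le$ & $\cA$ & $\tau=1$ & $\tau=1.02$ & $\tau=1.2$ & $\tau=2$\\
\hline
0.05 & 1.5 & 0.999--1.002 & 0.995--1.005 & 0.985--1.016 & 0.967--1.035\\
0.10 & 1.5 & 0.996--1.006 & 0.990--1.012 & 0.970--1.032 & 0.935--1.070\\
0.05 & 0.5 & 0.981--1.002 & 0.974--1.009 & 0.947--1.038 & 0.897--1.096\\
\hline
\multicolumn{2}{c|}{$\sqrt{R_T/R_A}$} & 1.000 & 1.010 & 1.095 & 1.414\\
\hline
\end{tabular}
\caption{The range of $|V_{td}/V_{ts}|/\sqrt{R_A}$ allowed by
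Eq.~(\ref{interval}) in the U-spin limit, rounded outward. The last row is the
value obtained by identifying the rate ratio $R_T$ with $x$.}
\end{table}

Our conclusions are as follows.
\begin{itemize}
\item Without a model of the LD amplitudes, the spectra give essentially only an
upper limit on $|V_{td}/V_{ts}|$. The angular distributions give limits on both
sides, and the theorem describes the allowed region completely.
\item For $\cA=1.5$ and $|\sin\chi|\le0.05$, the LD error is at most $0.5\%$ when
$R_T$ exceeds $R_A$ by $2\%$. It is at most $1.6\%$ when $R_T$ exceeds $R_A$ by
$20\%$, as it does near the $J/\psi$. There the rate ratio overestimates
$|V_{td}/V_{ts}|$ by about $10\%$.
\item U-spin breaking must still be estimated, as for the ratio of the spectra.
We know of no measurement of the $B\to X_d\,l^+l^-$ angular distribution, so we
quote no new value of $|V_{td}/V_{ts}|$. The first such measurements will be
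limited by statistics and will be less precise than the value from mixing.
\end{itemize}

\end{document}
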